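# Message passing for non-equilibrium stationary states at subpolynomial cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary state of a kinetic Ising model with arbitrary non-reciprocal couplings on a graph of bounded degree, under parallel or random sequential updates. We give a deterministic dynamic cavity scheme whose messages are time-independent matrix products. Under Dobrushin's high-temperature condition, it computes all magnetizations and neighbor correlations on a tree of $N$ sites to accuracy $\varepsilon$ in time $N\varepsilon^{-o(1)}$, against $N\varepsilon^{-2}$ for Monte Carlo. The same holds on locally tree-like graphs, up to an error exponentially small in the radius of the loop-free neighborhood. The main step is a subexponential bound on the bond dimension. On general graphs we obtain a cost polynomial in $1/\varepsilon$, which cannot be made subpolynomial unless the Exponential Time Hypothesis fails.

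## I. Introduction

For an equilibrium Ising model on a tree, Belief Propagation gives all local marginals from one number per directed edge. With non-reciprocal couplings there is no Gibbs formula for the stationary state. The corresponding tool, the dynamic cavity method [2,3], passes messages that are functions of whole spin histories, so their size is exponential in time.

Aurell and Mahmoudi [1] made this method practical for stationary states by assuming that messages factorize in time. They found numerically that their scheme is accurate at high temperature and much faster than Monte Carlo. However, it has no parameter by which the error can be reduced. The most accurate current scheme, due to Crotti, Barthel and Braunstein [4], writes each stationary message as a product of $D\times D$ matrices. It performs very well numerically, but we know of no published bound on its error in terms of the bond dimension $D$.

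The methods that do have guarantees pay a power of the accuracy. Monte Carlo averaging needs of order $\varepsilon^{-2}$ sweeps. The uncompressed cavity equations need histories of length of order $\log(1/\varepsilon)$, and hence tables of size polynomial in $1/\varepsilon$.

Our approach is as follows. We multiply the mean of every updated spin by a parameter $z$, so that $z=0$ gives independent spins and $z=1$ gives the model. At high temperature the stationary averages are analytic near $[0,1]$, and $k=O(\log(1/\varepsilon))$ Taylor coefficients determine them to accuracy $\varepsilon$. These coefficients are sums over particle histories with at most $k$ events. Every such history has a layer of the tree that few events cross. For parallel updates it also has frequent times at which few particles are present. These bottlenecks force the messages to have bond dimension $e^{o(k)}$, and linear algebra finds the compressed form without error.

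The results are the following.

1. The scheme reaches its fixed point after $k$ sweeps. Under Dobrushin's condition on a tree, its cost per site at accuracy $\varepsilon$ is
$$
\exp O\!\Big((\log\tfrac1\varepsilon)^{2/3}(\log\log\tfrac1\varepsilon)^{1/3}\Big)\quad\text{(parallel)},\qquad
\exp O\!\Big(\log\tfrac1\varepsilon\,\frac{\log\log\log\frac1\varepsilon}{\log\log\frac1\varepsilon}\Big)\quad\text{(sequential)}. \tag{1}
$$
Both are $\varepsilon^{-o(1)}$. The guarantee holds spin by spin, includes neighbor correlations, and covers the continuous-time master equation. These extensions were left open in [1].
2. On any graph of bounded degree, stationary marginals can be computed deterministically in time polynomial in $1/\varepsilon$. Under the Exponential Time Hypothesis (ETH), loops rule out a cost like (1).
3. Even on the Ising chain, the error of a matrix-product message cannot decay exponentially in $D$.

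Section II reviews earlier work and defines the model. Section III sets up the expansion in $z$, and Section IV constructs the scheme. Section V proves the three results and Section VI discusses their limits. The parts specific to sequential updates are in the Appendix.

## II. The diluted kinetic Ising model

Short-memory closures beyond [1,2] include the Markov closure of [5] and the cavity master equation [6]. Exact equations on path space are known in continuous time [7,8], but they are infinite-dimensional. Matrix-product messages were introduced by Barthel, De Bacco and Franz [9], developed in [10], and made stationary in [4], where continuous time is approached by a small time step. Bounds on temporal bond dimensions are known for Gaussian quantum baths [11].

We borrow several ideas. The particle expansion is the duality of Holley and Stroock [12]. Computing a value from Taylor coefficients at a trivial point is Barvinok's method [13]. Markov chains with complex weights were used for equilibrium models in [14], and subcritical backward explorations were derandomized in [15]. The compression step is Schützenberger's minimization of weighted automata [16]. Choosing a cheap layer by pigeonhole is Baker's technique [17], and a related choice of cut underlies the one-dimensional area law of [18].

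Let $G=(V,E)$ have $N$ sites and degrees at most a fixed $\Delta\ge2$. When site $i$ is updated, its spin becomes $\pm1$ with probability $(1\pm f_i(\sigma))/2$, where
$$
f_i(\sigma)=\tanh\beta\Big(\theta_i+\sum_{j\in\partial i}J_{ij}\sigma_j\Big).
$$
No relation between $J_{ij}$ and $J_{ji}$ is assumed, and either may vanish. The upper bounds use only that $f_i$ depends on the neighbors of $i$ and that $|f_i|\le1$.

A *parallel* step updates all spins independently. A *sequential* step updates one uniformly chosen spin. If $P$ is the sequential transition operator, the master equation has generator $N(P-1)$, so it has the same stationary state.

We identify a function $F$ on $\{\pm1\}^V$ with its multilinear extension, and write $\sigma_S=\prod_{i\in S}\sigma_i$. Let $\nabla_BF$ be the mixed derivative in the variables of $B$. Let $|F|_B$ be its maximum modulus on the cube $[-1,1]^V$, which is attained at a vertex. *Dobrushin's condition* [19] is
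$$
\max_i\sum_{j\in\partial i}|f_i|_{\{j\}}\le\alpha<1. \tag{2}
$$
For the Ising rule it holds if $\sum_j\tanh(\beta|J_{ij}|)\le\alpha$ for all $i$, whatever the fields. Unless stated otherwise, constants $C,c>0$ depend only on $\Delta$ and $\alpha$.

The rules are given as tables of $L$-bit dyadic numbers. We count bit operations, apart from the addressing of sites. Rounding the rules to $L=O(\log(1/\varepsilon))$ bits is harmless. Indeed, change each $f_i$ by at most $\xi$ and drive both chains with the same random numbers. In a stationary state of the pair, the largest single-site disagreement probability $p$ obeys $p\le\alpha p+\xi/2$. So $\langle\sigma_S\rangle$ changes by at most $|S|\xi/(1-\alpha)$.

## III. Expansion around independent spins

### A. Analyticity

Let $P_z$ be the transition operator with every $f_i$ replaced by $zf_i$. For parallel updates, $P_zF(\sigma)=F(zf(\sigma))$. For sequential updates, $P_z=N^{-1}\sum_iP_{z,i}$, where $P_{z,i}$ substitutes $zf_i(\sigma)$ for $\sigma_i$. Both formulas make sense for complex $z$. Put
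$$
\rho=2^{-\Delta}\frac{1-\alpha}4,\qquad \eta=\rho\,\frac{1-\alpha}4,\qquad\kappa=\frac{3+\alpha}4,\qquad \|F\|=\sum_{B\ne\emptyset}\rho^{|B|}|F|_B .
$$

**Lemma 1.** Let $g_i$, $i\in V$, be complex multilinear functions that map the cube to within distance $\eta_i$ of $[-1,1]$. Let $H$ be the multilinear function equal to $F\circ g$ on $\{\pm1\}^V$. Then
$$
\|H\|\le\sum_{B\neq\emptyset}|F|_B\prod_{i\in B}(\|g_i\|+\eta_i).
$$

*Proof.* At a vertex, $\nabla_SH$ is a mixed difference quotient of $F\circ g$. It is therefore an average of $\nabla_S(F\circ g)$ over a face of the cube. Since $F$ is multilinear, the chain rule gives
$$
\nabla_S(F\circ g)=\sum_{B\ne\emptyset}(\nabla_BF)\circ g\ \sum_{(S_i)}\prod_{i\in B}\nabla_{S_i}g_i ,
$$
where $(S_i)_{i\in B}$ runs over partitions of $S$ into nonempty blocks labelled by $B$. Expanding about the nearest point of the cube gives
$$
|(\nabla_BF)\circ g|\le\sum_{B'\supseteq B}|F|_{B'}\prod_{i\in B'\setminus B}\eta_i .
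$$
Multiply by $\rho^{|S|}$, sum over $S$, and drop the requirement that the blocks be disjoint. The coefficient of $|F|_{B'}$ is then at most $\sum_{B\subseteq B'}\prod_{i\in B}\|g_i\|\prod_{i\in B'\setminus B}\eta_i$, which is the claimed product. ∎

**Lemma 2.** Assume (2), and let $U=\{z:\operatorname{dist}(z,[0,1])<\eta\}$. For $z\in U$, the functions $P_z^t\sigma_S$ converge as $t\to\infty$ to a constant $M_S(z)$. This limit is holomorphic in $U$ and satisfies $|M_S|\le C2^{|S|}$. The stationary state is unique, and $\langle\sigma_S\rangle=M_S(1)$.

*Proof.* Since $|f_i|_B\le1$, we have $\|f_i\|\le\alpha\rho+2^\Delta\rho^2$. For $z\in U$, the function $zf_i$ stays within $\eta$ of $[-1,1]$, and
$$
\|zf_i\|+\eta\le(1+\eta)\rho\Big(\alpha+\frac{1-\alpha}4\Big)+\eta\le\kappa\rho .
$$
For parallel updates, Lemma 1 gives $\|P_zF\|\le\kappa\|F\|$. For $P_{z,i}$, apply it with $g_j=\sigma_j$ and $\eta_j=0$ for $j\neq i$. The terms of $\|F\|$ with $i\in B$ gain a factor $\kappa$, and the others are unchanged. With $\tau=1$ for parallel and $\tau=1/N$ for sequential updates, we obtain
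$$
\|P_zF\|\le\big(1-(1-\kappa)\tau\big)\|F\|,\qquad \max_\sigma|P_zF-F|\le 3\tau\|F\|/\rho .
$$
In the parallel case the second bound follows from $|P_zF-F|\le\sum_{B\neq\emptyset}\eta^{|B|}|F|_B+2\sum_j|F|_{\{j\}}$. In the sequential case it follows from $|P_{z,i}F-F|\le3|F|_{\{i\}}$.

Thus $P_z^tF$ converges uniformly on $U$. Its limit has seminorm zero, so it is constant in $\sigma$, and it is bounded by $\max|F|+3\|F\|/(\rho(1-\kappa))$. Finally, each $P_z^tF$ is a polynomial in $z$, and $\|\sigma_S\|\le2^{|S|}$. ∎

Without (2), $M_S$ is still holomorphic near $0$, by Lemma 2 applied to the rules $f_i/(2\Delta)$.

To sum the series, put
$$
\delta=\eta/2,\qquad \psi(y)=-\delta\log\big(1-(1-e^{-1/\delta})y\big),\qquad r=\frac{1-e^{-1/\delta}/2}{1-e^{-1/\delta}}>1 .
$$
Then $\psi(0)=0$ and $\psi(1)=1$. For $|y|\le r$ we have $|\operatorname{Im}\psi|<\pi\delta/2$ and $-\delta\log2\le\operatorname{Re}\psi\le1+\delta\log2$, so $\psi(y)\in U$. Define
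$$
\Sigma_kM=\sum_{n\le k}[y^n]\,M(\psi(y)).
$$
This is a fixed linear combination of the Taylor coefficients of $M$ through order $k$. Under (2), Cauchy's estimate gives
$$
\big|[y^n]M_S(\psi(y))\big|\le C2^{|S|}r^{-n},\qquad |\Sigma_kM_S-\langle\sigma_S\rangle|\le C2^{|S|}r^{-k}. \tag{3}
$$
The weights in $\Sigma_k$ and the coefficients of $M_S$ grow at most exponentially in $k$, so $O(k+|S|)$ digits suffice in this step.

### B. The dual particle system

From now on we work in the ring $\mathcal R=\mathbb Q[z]/(z^{k+1})$. Write $f_v=\sum_{B\subseteq\partial v}\hat f_v(B)\sigma_B$ and $\omega_v(B)=z\hat f_v(B)$.

Regard a set $S$ as a configuration of particles, with row vector $\langle S|$. A particle at $v$ *fires*, with weight $\omega_v(B)$, by disappearing and sending a *signal* to each site of $B$. A signal flips the occupation of the site that receives it. In the basis $\sigma_S$, the parallel operator $P_z$ and the sequential generator $N(P_z-1)$ become
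$$
\langle S|K=\sum_{(B_v)_{v\in S}}\prod_{v\in S}\omega_v(B_v)\,\Big\langle\bigoplus_{v\in S}B_v\Big|,\qquad
\langle S|Q=-|S|\langle S|+\sum_{v\in S}\sum_B\omega_v(B)\,\langle(S\setminus v)\oplus B| ,
$$
where $\oplus$ is symmetric difference. The column vector $M=(M_S)_S$ satisfies $KM=M$ or $QM=0$, respectively, and $M_\emptyset=1$. Every firing costs a factor $z$, so histories with more than $k$ firings vanish.

**Lemma 3.** In $\mathcal R$,
$$
M_S=\langle S|K^{k+1}|\emptyset\rangle\quad\text{(parallel)},\qquad M_S=\langle S|\Lambda(Q)|\emptyset\rangle\quad\text{(sequential)}, \tag{4}
$$
where $\Lambda(x)=\prod_{n=1}^{|S|+\Delta k}(1+x/n)^{k+1}$.

*Proof.* Under $K$ the empty set is absorbing, and each step from a nonempty set costs a factor $z$. Hence $\langle S|K^{k+1}$ is a multiple of $\langle\emptyset|$. Multiplying by $M$ shows that the factor is $M_S$.

For $Q$, let $W_a$ be the rational span of $\mathcal R\langle\emptyset|$ and the vectors $z^{a'}\langle S'|$ with $a\le a'\le k$ and $1\le|S'|\le|S|+\Delta a'$. The operator $Q$ preserves $W_a$. It acts diagonally on $W_a/W_{a+1}$, with eigenvalues $-|S'|$. So $\prod_n(1+Q/n)$ maps $W_a$ into $W_{a+1}$, and $\langle S|\Lambda(Q)$ is a multiple of $\langle\emptyset|$. Multiply by $M$ and use $\Lambda(0)=1$. ∎

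## IV. The dynamic cavity method in the dual basis

### A. Messages

A *branch* $T$ is a finite tree with root $j$, where $j$ has one further neighbor $i$ outside $T$. We record the signals on the edge $ij$ by *letters*. To each letter $x$ we associate an operator $A_T(x)$ on particle configurations in $T$.

For parallel updates a letter is a pair $(a,b)\in\{0,1\}^2$. The operator $A_T(a,b)$ fires all particles, keeps the terms in which exactly $b$ signals go to $i$, and then flips the occupation of $j$ if $a=1$. This letter carries $a+b$ signals. We abbreviate $(1,0)$ by $\downarrow$.

For sequential updates the letters are $0,\downarrow,\uparrow$. The operator $A_T(\downarrow)$ flips the occupation of $j$. The operator $A_T(\uparrow)$ is the part of $Q$ that sends a signal to $i$, and $A_T(0)$ is the rest of $Q$ on $T$. Each arrow carries one signal.

For a word $w=x_1\cdots x_n$ put $A_T(w)=A_T(x_1)\cdots A_T(x_n)$. The *message* of $T$ is
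$$
\mu_T(w)=\langle\emptyset|A_T(w)|\emptyset\rangle\in\mathcal R .
$$

For parallel updates, without truncation and at $z=1$, this is the usual dynamic cavity message in the Fourier basis. Namely, start the branch uniformly at time $-n$ and impose the history of $\sigma_i$. Then $\mu_T(w)$ is the coefficient of $\prod_t\sigma_i(-t)^{b_t}$ in the expectation of $\prod_t\sigma_j(-t)^{a_t}$. The change of basis acts letter by letter, so it does not affect bond dimensions.

Let $l$ run over the children of $j$, with branch operators $A_l$. Let $E_{s,s'}=|s\rangle\langle s'|$ act on the occupation of $j$. Put $\phi(1,B)=\omega_j(B)$ and $\phi(0,B)=\mathbf 1[B=\emptyset]$. For parallel updates the definitions give
$$
A_T(a,b)=\sum_{s\in\{0,1\}}\ \sum_{B:\,\mathbf 1[i\in B]=b}\ \sum_{(b_l)}\phi(s,B)\;E_{s,\;a\oplus\bigoplus_lb_l}\otimes\bigotimes_lA_l\big(\mathbf 1[l\in B],b_l\big). \tag{5}
$$
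The sequential counterpart is (7) in the Appendix. If $j$ has no outside neighbor, the operator of the letter without signals is $K$ or $Q$ for the whole tree.

A *representation of bond dimension $D$* of a message is a formula $\mu(w)=\lambda A(w)\gamma$. Here $\lambda$ is a rational row vector, the $A(x)$ are rational $D\times D$ matrices, and $\gamma\in\mathcal R^D$.

Expanding a product of the operators (5) or (7) expresses $\mu_T(w)$ as a linear combination of products $\prod_l\mu_l(w_l)$, with coefficients that depend only on the rule at $j$. We may therefore insert *any* representations of the incoming messages into these formulas. The boundary vectors are then $\langle0|\otimes\bigotimes_l\lambda_l$ and $|0\rangle\otimes\bigotimes_l\gamma_l$.

The resulting matrices have entries in $\mathcal R$. Viewing $\mathcal R$ as $\mathbb Q^{k+1}$ turns them into a representation of bond dimension at most $2(k+1)D^{\Delta-1}$.

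### B. Exact compression and the scheme

Put $\mu_u(w)=\mu(uw)$. The *rank* of $\mu$ is the dimension of the rational span of the functions $\mu_u$. It equals the least possible bond dimension, and a minimal representation is found as follows [16].

Start from a representation of dimension $n$. A breadth-first search finds at most $n$ words $w$, of length less than $n$, such that the Taylor coefficients of the vectors $A(w)\gamma$ span those obtained from all words. Linear relations among the $\mu_u$ can be tested on these words.

A second search finds words $u_1,\dots,u_D$, of length less than $D$ and with $u_1$ empty, such that the $\mu_{u_a}$ form a basis. The new representation is defined by
$$
\mu_{u_ax}=\sum_bA(x)_{ab}\,\mu_{u_b},\qquad\gamma_a=\mu(u_a),\qquad\lambda=(1,0,\dots,0).
$$

The numbers involved stay short. Each Taylor coefficient of $\mu(w)$ is a multiple of $2^{-(L+\Delta)k}$. Its modulus is at most $2^{\Delta k}(Ck)^{|w|}$, since a contributing history has at most $k$ firings and $\Delta k+1$ particles. The stored matrices solve linear systems in such coefficients with $|w|\le n+D$. By Cramer's rule their entries have $\mathrm{poly}(n,k,L)$ bits, however many updates came before.

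The **scheme of order $k$** on a graph $G$ has three steps.

1. Give each directed edge the message of a single site with rule $f=0$.
2. Perform $k$ sweeps. In each sweep, recompute every message $j\to i$ from the previous messages $l\to j$, $l\neq i$, by (5) or (7), and compress it.
3. At each site $i$, combine all incoming messages into $K$ or $Q$. For each $S\subseteq\{i\}\cup\partial i$, evaluate (4) with left vector $\langle\mathbf 1[i\in S]|\otimes\bigotimes_l\lambda_lA_l(\downarrow)^{\mathbf 1[l\in S]}$, and apply $\Sigma_k$. Call the result $\widehat M_{i,S}$.

### C. The bond dimension

**Proposition 1.** For $k\ge16$, every branch with degrees at most $\Delta$ and arbitrary rules has a message of rank at most
$$
D_k=\exp\big(Ck^{2/3}(\log k)^{1/3}\big)\quad\text{(parallel)},\qquad D_k=\exp\Big(C\,\frac{k\log\log k}{\log k}\Big)\quad\text{(sequential)}.
$$
Here $C$ depends only on $\Delta$.

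The function $\mu_u$ is a linear image of $\langle\emptyset|A_T(u)$. It therefore suffices to find a small set of *generators*, meaning vectors whose $\mathcal R$-span contains every $\langle\emptyset|A_T(u)$. The rank is at most $k+1$ times their number.

Give the root depth $0$. Let $V_d$ be the set of sites at depth $d$, and $V_{<d}$ the set at smaller depth. Write $A_v$ for the operators of the branch rooted at $v$. At most $\Delta^m$ sites have depth at most $m$.

**Lemma 4.** Let $m\ge1$ and $p=\lfloor\Delta k/m\rfloor$. For either update rule, every $\langle\emptyset|A_T(u)$ is an $\mathcal R$-linear combination of vectors
$$
\langle S|\otimes\bigotimes_{v\in V_d}\langle\emptyset|A_v(w_v),\qquad 1\le d\le m,\quad S\subseteq V_{<d}, \tag{6}
$$
in which the words $w_v$ carry at most $p$ signals in total.

*Proof.* Expand the vector as a sum over histories. In the sequential case, split the diagonal term of $Q$ into one term $-1$ for each particle.

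Let $n_d$ count the signals, in either direction, between depths $d-1$ and $d$. A history with at most $k$ firings has $\sum_dn_d\le\Delta k$. Hence $n_d\le p$ for some $d\le m$. Sort the histories by the first such $d$.

Whether $d$ is the first is determined by the history in $V_{<d}$ and by the words $w_v$ seen by the branches rooted in $V_d$. Fix these data and, in the sequential case, the order in which the letters of different branches occur. The remaining sums over the branches are unconstrained and independent. They give a scalar multiple of (6). ∎

*Proof of Proposition 1 for parallel updates.* Fix integers $\ell,m\ge1$ and put $n=\lfloor k/\ell\rfloor$. Let $\Pi$ project onto configurations with at most $n$ particles, and let $\Pi'=1-\Pi$. Decompose according to the last time at which there are at most $n$ particles:
$$
\langle\emptyset|A_T(u)=\sum_{u=u'x_1\cdots x_q}\langle\emptyset|A_T(u')\Pi\;A_T(x_1)\Pi'\cdots A_T(x_q)\Pi' .
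$$
Every particle fires at every step, so a term with $q\geq1$ is divisible by $z^{(q-1)(n+1)}$. Since $\ell(n+1)>k$, only terms with $q\le\ell$ survive. There are at most $4^{\ell+1}$ words $x_1\cdots x_q$ of these lengths. So, at the price of this factor, it suffices to generate the vectors $\langle\emptyset|A_T(u')\Pi$.

Apply Lemma 4 to $u'$. Let $\Pi_+$ project onto nonempty configurations of the branch at $v$, and define
$$
e_v(x_1\cdots x_q)=\langle\emptyset|A_v(x_1)\Pi_+\cdots A_v(x_q)\Pi_+ ,
$$
with $e_v=\langle\emptyset|$ for the empty word. Decomposing at the last time this branch is empty gives
$$
\langle\emptyset|A_v(w_v)=\sum_{w_v=w'w''}\mu_v(w')\,e_v(w'').
$$
For nonempty $w''$, the vector $e_v(w'')$ is supported on nonempty configurations and is divisible by $z^{|w''|-1}$.

It follows that the vectors $\langle\emptyset|A_T(u')\Pi$ are generated by the vectors $\big(\langle S|\otimes\bigotimes_ve_v(w''_v)\big)\Pi$ subject to three constraints:

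- $|S|\le n$;
- at most $n$ of the words $w_v''$ are nonempty, and each has length at most $k+1$;
- these words carry at most $p$ signals in total.

Such a vector is specified by $d$, the set $S$, the sites and lengths of the nonempty words, and the positions of the signals. The number of choices is at most
$$
m\,(\Delta^m+1)^n\,\big(\Delta^m(k+1)+1\big)^n\,\big(2n(k+1)+1\big)^p .
$$
The logarithm of the rank is therefore
$$
O\Big(\ell+\frac k\ell(m+\log k)+\frac km\log k+\log(km)\Big).
$$
Take $\ell=\lceil k^{2/3}(\log k)^{1/3}\rceil$ and $m=\lceil k^{1/3}(\log k)^{2/3}\rceil$. ∎

The sequential case is proved in the Appendix.

## V. Results

### A. Locally tree-like graphs

Let $R_i$ be the largest radius for which the ball around $i$ induces a tree. We set $R_i=\infty$ if the component of $i$ is a tree.

**Theorem 1.** Run the scheme of order $k\ge16$ on a graph with degrees at most $\Delta$, with either update rule.

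(a) At any temperature, all messages have bond dimension at most $D_k$ and are at a fixed point after $k$ sweeps. The total cost is at most $N(D_kL)^C$.

(b) Under (2), for every site $i$ and every $S\subseteq\{i\}\cup\partial i$,
$$
\big|\widehat M_{i,S}-\langle\sigma_S\rangle\big|\le Ce^{-c\min(k,R_i)} .
$$

In particular, on a tree satisfying (2), the joint stationary law of every spin with its neighbors is obtained to accuracy $\varepsilon$ at the cost (1) per site.

*Proof.* (a) By induction, after $t$ sweeps the message $j\to i$ is that of a depth-$t$ branch. Its sites are the non-backtracking walks from $j$ whose first step avoids $i$. Sites at depth $t$ have rule $0$, and the others inherit their rules from $G$. Proposition 1 applies to this branch.

A firing at depth $d$ must be preceded by firings at all smaller depths. So the rules at depths $k$ and beyond do not affect the message, and further sweeps change nothing.

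There are $O(Nk)$ updates. By Section IV B, each costs a polynomial in $D_k^\Delta$, $k$ and $L$. The same is true of step 3 at each site, because $\Lambda$ has degree $O(k^2)$.

(b) Step 3 computes $\Sigma_kM'_S$, where $M'$ belongs to the tree of non-backtracking walks from $i$ of depth $k+1$, with rule $0$ at that depth. This tree also satisfies (2).

Suppose $R_i\ge1$ and put $k'=\min(k,R_i-1)$. A history that starts from $S$ and has at most $k'$ firings fires only within distance $k'$ of $i$. Its signals reach at most distance $k'+1$. The tree and $G$ have the same ball of radius $k'+1$ and the same rules within distance $k'$. By Lemma 3 at order $k'$, the series $M_S$ and $M_S'$ agree through that order.

Since $\psi(0)=0$, so do $M_S\circ\psi$ and $M'_S\circ\psi$. By (3), their remaining coefficients contribute at most $C\sum_{n>k'}r^{-n}$. If $R_i=0$, the claim only asserts boundedness, which also follows from (3).

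For the last statement, take $k$ and $L$ of order $\log(1/\varepsilon)$. ∎

On a random $\Delta$-regular graph, with high probability $R_i\ge c\log N$ at all but $o(N)$ sites. For any couplings satisfying (2), the scheme thus attains accuracy $N^{-c'}$ at those sites, for some $c'>0$, in total time $N^{1+o(1)}$.

### B. Graphs with loops

**Theorem 2.** Consider either update rule.

(a) Under (2), on any graph with degrees at most $\Delta$, the average $\langle\sigma_S\rangle$ can be computed deterministically to accuracy $\varepsilon$ in time $(2^{|S|}L/\varepsilon)^C$, independently of $N$.

(b) Assume ETH and fix $\alpha\in(0,1)$. No deterministic algorithm computes stationary magnetizations to accuracy $\varepsilon$, for all Ising models of degree at most 3 satisfying (2), in time $\mathrm{poly}(N,L)\,\varepsilon^{-o(1)}$.

*Proof.* (a) Take $k=O(|S|+\log(1/\varepsilon))$ in (3), and evaluate (4) by sparse vector–matrix products.

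Let $W$ be the set of sites that fire in a contributing history. Then $|W|\le k$, and each site of $W$ lies in $S$ or is adjacent to a site that fired earlier. A search from $S$ identifies $W$ by at most $|S|+\Delta k$ yes/no questions, so there are at most $2^{|S|+\Delta k}$ possible sets $W$. Each configuration of the history lies in the union of $S$ and the neighborhood of $W$. Hence only $C^{|S|+k}$ configurations occur.

(b) Under ETH, the independence number of an $n$-vertex graph $H$ of degree at most 3 cannot be computed in time $2^{o(n)}$ [20]. It can be read off from the integer polynomial
$$
Z(s,t)=\sum_{X\subseteq V(H)}(1+s)^{|X|}(1+t)^{e(X)},
$$
where $e(X)$ counts the edges inside $X$.

For $s,t\in[0,t_0]$, the summand is an Ising weight with bounded fields and symmetric coupling $\frac14\log(1+t)$. Insert a spin in the middle of each edge, with couplings given by $\cosh2\beta J=\sqrt{1+t}$. This preserves the marginal on $V(H)$ and makes the graph bipartite. For a small constant $t_0$, condition (2) holds with room for rounding.

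The stationary magnetizations of this model are those of the Gibbs measure. For sequential updates this is detailed balance. The parallel chain splits into two independent copies of the Gibbs sampler that refreshes the two sides alternately.

Now $1/Z$ is the probability that $X=\emptyset$. It is a product of $n$ conditional probabilities, each bounded below by a constant. Conditioning only removes spins and changes fields. So $n$ magnetizations with accuracy $\varepsilon$ give $Z(s,t)\le2^{O(n)}$ with relative error $O(n\varepsilon)$.

The degrees of $Z$ are $O(n)$. For $d+1$ equally spaced nodes in $[0,t_0]$, each Lagrange basis polynomial has coefficients of total modulus at most $(4e/t_0)^d$. Interpolation on a grid therefore amplifies errors by at most $2^{O(n)}$. Taking $\varepsilon=2^{-Cn}$ and rounding recovers $Z$ exactly, in time $2^{o(n)}$. This contradicts ETH. ∎

For sequential updates, the constant $1$ in (2) cannot be raised in part (a) for all $\Delta$. Sly and Sun [21] proved that, unless NP = RP, the partition function of the zero-field antiferromagnet on $\Delta$-regular graphs has no fully polynomial randomized approximation scheme when $(\Delta-1)\tanh(\beta|J|)>1$. For large $\Delta$ this includes models with $\Delta\tanh(\beta|J|)$ arbitrarily close to $1$. The conditioning argument above reduces their partition functions to magnetizations.

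### C. A lower bound on the bond dimension

**Theorem 3.** Consider the message of the half-line in the zero-field Ising chain, with parallel updates and $\beta J>0$.

(a) At order $k$, its rank is at least $\binom{2n}{n}$, where $n=\lfloor\sqrt{k/8}\rfloor$.

(b) At $z=1$, any matrix product of bond dimension $D\geq2$ errs by at least $\exp(-C\log^2D)$ on some word of length $O(\log D)$. Here $C$ depends on $\beta J$.

*Proof.* The rule is $f_v=\zeta(\sigma_{v-1}+\sigma_{v+1})$ with $\zeta=\frac12\tanh2\beta J$. Dual particles step left or right with weight $z\zeta$, and annihilate when they meet.

Let $X,Y$ be $n$-element subsets of $\{0,\dots,2n-1\}$. Let $u_X$ be the word of length $4n$ that injects a particle at each time $4n-2x$, $x\in X$, and has no other signals. Let $w_Y$ be the following word of length $4n$, which removes a particle at each time $4n+2y+1$, $y\in Y$.

All $n$ particles must leave, so their paths are disjoint. A single particle has $\mathrm{Cat}_{x+y}$ possible paths, where $\mathrm{Cat}$ denotes the Catalan numbers. Disjoint paths are nested, so they match $X$ to $Y$ in increasing order. The Lindström–Gessel–Viennot lemma [22] gives
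$$
\mu(u_Xw_Y)=(z\zeta)^{\,n+2\sum_{x\in X}x+2\sum_{y\in Y}y}\;\det\big[\mathrm{Cat}_{x+y}\big]_{x\in X,\,y\in Y}.
$$
The exponent is at most $8n^2$.

Cutting a single path at time $4n$ writes the $2n\times2n$ matrix $[\mathrm{Cat}_{x+y}]$ as $\Gamma\Gamma^{\mathsf T}$, with $\Gamma$ unitriangular. This matrix is therefore positive definite with determinant $1$. Its largest eigenvalue is at most $2n\,4^{4n}$, so any product of $n$ of its eigenvalues is at least $e^{-Cn^2}$. These products are the eigenvalues of its matrix of $n\times n$ minors. Hence at $z=1$ the matrix $[\mu(u_Xw_Y)]$, of size $\binom{2n}n$, has least singular value at least $e^{-Cn^2}$.

If $k\ge8n^2$, truncation changes none of these entries, which proves (a). For (b), take $n=\lceil\log_2D\rceil+1$, so that $\binom{2n}n>D$. A matrix product of bond dimension $D$ yields a singular matrix, and so errs in some entry by at least $4^{-n}e^{-Cn^2}$. ∎

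An error that typically decays exponentially in $D$ was suggested in [4, Appendix C]. Part (b) shows that this cannot hold uniformly over the Fourier coefficients of a message. It does not bound the error of any particular observable.

## VI. Conclusion and Discussion

The scheme of [1] was observed to be fast and accurate at high temperature. Theorem 1 replaces it by a scheme with a proved error bound, for any degree of asymmetry and for both update rules. On trees, its cost grows more slowly than any power of $1/\varepsilon$. Theorem 2 shows that, under ETH, this gain is unavailable on general graphs.

The results have limits. They assume bounded degrees, so they do not cover the unbounded Poisson degrees of the ensemble in [1]. The error bound needs Dobrushin's condition and says nothing about low temperatures, although the series coefficients are computed exactly at any temperature. The constants are poor, mainly because $r$ is very close to $1$. The speed-up is asymptotic in $\varepsilon$, and we have made no numerical tests.

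For parallel updates, the worst-case rank at order $k$ lies between $\exp(ck^{1/2})$ and $\exp(k^{2/3+o(1)})$. The true exponent is open, as is the existence of a stretched-exponential bound for sequential updates.

## Appendix: sequential updates

*The recursion.* Put $X=E_{0,1}+E_{1,0}$. With each operator acting on its own tensor factor, the definitions of Section IV A give
$$
\begin{aligned}
A_T(\downarrow)&=X,\\
A_T(\uparrow)&=\sum_{B\ni i}\omega_j(B)\,E_{1,0}\prod_{l\in B\setminus i}A_l(\downarrow),\\
A_T(0)&=-E_{1,1}+\sum_l\big[A_l(0)+XA_l(\uparrow)\big]+\sum_{B\not\ni i}\omega_j(B)\,E_{1,0}\prod_{l\in B}A_l(\downarrow).
\end{aligned}\tag{7}
$$
No discretization of time is involved.

*Proof of Proposition 1 for sequential updates.* Apply Lemma 4 with $m=\lceil\log k/(2\log\Delta)\rceil$, so that $\Delta^m\le\Delta\sqrt k$.

In (6), fix $d$, the set $S$, and for each $v\in V_d$ the sequence $x_{v,1},\dots,x_{v,p_v}$ of arrows in $w_v$. Since $\sum_vp_v\le p$, the number of choices is at most
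$$
m\,2^{\Delta^m}(p+1)^{\Delta^m}2^p=\exp O\big(\sqrt k\log k+p\big).
$$

What remains free is the number of letters $0$ after each arrow. Letters $0$ before the first arrow give the zero vector, because $\langle\emptyset|A_v(0)=0$. Up to factorials, the vectors to be generated are thus $\langle S|$ times the Taylor coefficients in $t$ of
$$
\Phi(t)=\bigotimes_{v\in V_d}\langle\emptyset|\prod_{s=1}^{p_v}A_v(x_{v,s})\,e^{t_{v,s}A_v(0)} .
$$

The operator $A_v(0)$ is minus the particle number plus firing terms, and the latter are divisible by $z$. Expand each exponential in these terms by Duhamel's formula. The expansion is finite in $\mathcal R$.

Suppose that a history has $q$ firings in an interval of length $t$, and passes through particle numbers $n_0,\dots,n_q$. Its time dependence is the convolution of the functions $e^{-n_0t},\dots,e^{-n_qt}$. By partial fractions of the Laplace transform, this is a rational combination of functions $t^ae^{-nt}$ with $a\le q$ and $n\in\{n_0,\dots,n_q\}$. Therefore
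$$
\Phi(t)=\sum_{\mathbf a,\mathbf n}\Phi_{\mathbf a,\mathbf n}\prod_{v,s}t_{v,s}^{\,a_{v,s}}e^{-n_{v,s}t_{v,s}},
$$
and the vectors $\Phi_{\mathbf a,\mathbf n}$ generate all Taylor coefficients of $\Phi$.

It remains to count the indices that occur. There are at most $k$ firings in total, so $\sum a_{v,s}\le k$. For each $v$, the $n_{v,s}$ are particle numbers at successive instants of one history. A firing changes this number by at most $\Delta+1$, and a letter $\downarrow$ changes it by one. With $n_{v,0}=0$, this gives
$$
\sum_{v,s}|n_{v,s}-n_{v,s-1}|\le(\Delta+1)k+p .
$$
So $(\mathbf a,\mathbf n)$ is encoded by an integer vector with at most $2p$ coordinates and $\ell^1$ norm at most $(\Delta+2)k+p$. Since $p\ge\Delta k/(2m)$, the number of such vectors is at most
$$
4^p\binom{(\Delta+2)k+3p}{2p}\le(Cm)^{2p}.
$$
The logarithm of the rank is therefore $O\big(\sqrt k\log k+(k/m)\log(Cm)\big)=O(k\log\log k/\log k)$. ∎
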